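# Sharp moment conditions in the quenched invariance principle for random conductance models with stable-like jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the random walk on $\mathbb Z_+^{d_1}\times\mathbb Z^{d_2}$ with jump rates $w_{xy}|x-y|^{-d-\alpha}$, where the weights are independent, have mean one, and are stochastically dominated by an integrable variable. For every $d\ge1$ and $\alpha\in(0,2)$ we prove the quenched invariance principle in the Skorohod topology, with no further assumption. We also find the exact moment conditions for moving starting points. For i.i.d. weights, convergence holds simultaneously for all convergent sequences of rescaled starting points if and only if $\mathbb E w^{2d/(d+\alpha)}<\infty$. It holds almost surely along each deterministic sequence if and only if $\mathbb E w^{(d+1)/(d+\alpha)}<\infty$. When $d=\alpha=1$, both conditions are replaced by $\mathbb E[w\log^+w]<\infty$.

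## 1. Introduction

Let $d=d_1+d_2\ge1$ and $\alpha\in(0,2)$. Put $\mathbb L=\{0,1,\dots\}^{d_1}\times\mathbb Z^{d_2}$ and $F=[0,\infty)^{d_1}\times\mathbb R^{d_2}$. An *edge* is any pair $e=\{y,z\}$ of distinct sites of $\mathbb L$, and $|e|=|y-z|$. Given random weights $w_e\ge0$, set
$$\bar c_e=|e|^{-d-\alpha},\qquad c_e=w_e\bar c_e .$$
Let $X$ be the continuous-time walk that crosses $e$ at rate $c_e$. We write $P_x,E_x$ for its quenched law and expectation, and $\mathbb P,\mathbb E$ for those of the weights.

Let $Y$ be the reflected $\alpha$-stable process on $F$. It is the conservative Feller process [CK] with Dirichlet form
$$\mathcal D(v)=\frac12\iint_{F\times F}\frac{(v(y)-v(z))^2}{|y-z|^{d+\alpha}}\,dy\,dz\quad\text{on }\{v\in L^2(F):\mathcal D(v)<\infty\}.$$
Call a sequence $(z_n)$ in $\mathbb L$ *admissible* if $z_n/n$ converges to some $z\in F$. We say that $\mathrm{IP}(z_n)$ holds in a given environment if the law of $X^n=(n^{-1}X_{n^\alpha t})_{t\ge0}$ under $P_{z_n}$ converges weakly, in the Skorohod $J_1$ topology of $D([0,\infty),F)$, to the law of $Y$ started at $z$.

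### Previous results

Chen, Kumagai and Wang [CKW1, Theorem 1.1] proved that $\mathrm{IP}(z_n)$ holds almost surely for independent mean-one weights under the following assumptions:

- $d>4-2\alpha$ and $\sup_e\mathbb P(w_e=0)<1/2$;
- $\sup_e\mathbb Ew_e^{2p}<\infty$ for some $p>\max\{\frac{d+2}d,\frac{d+1}{2(2-\alpha)}\}$;
- $\sup_e\mathbb E[w_e^{-2q};w_e>0]<\infty$ for some $q>\frac{d+2}d$.

For $\alpha<1$ they have a variant with $d>2-2\alpha$. In [CKW1, Remark 1.2] they ask whether $1/2$ can be replaced by $1$, whether the negative moment is needed, and what the optimal integrability is.

To our knowledge this is still the best quenched invariance principle from individual starting points for this model; see the 2026 account in [BD]. Related work includes the following.

- Heat kernel estimates, again under positive and negative moment conditions, are proved in [CKW2].
- Homogenization in the $L^2$ sense is known under weaker assumptions [CKK, FH, CCKW1]. Rates are known for bounded, possibly degenerate, i.i.d. weights when $d>\alpha$ [CCKW2]. Such results do not control the walk from a given site.
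- Walks on long-range percolation clusters have stable limits in an $L^q$ path topology [CS, BT]. That model is not covered by our hypothesis, and Skorohod convergence fails there.
- Brownian limits for faster decaying rates are studied in [BCKW, BD].

### The result

Our standing assumption is:

**(H)** The $w_e$ are independent, $\mathbb Ew_e=1$, and $\mathbb P(w_e>s)\le\mathbb P(W>s)$ for all $e$ and $s$, where $W\ge0$ and $\mathbb EW<\infty$.

For i.i.d. weights, (H) says only that the mean is one. For $m\in\{1,d\}$ consider the condition
$$(\mathrm M_m)\qquad \mathbb E\,W^{(d+m)/(d+\alpha)}<\infty\ \text{ if }(d,\alpha)\ne(1,1),\qquad \mathbb E[W\log^+W]<\infty\ \text{ if }d=\alpha=1.$$

**Theorem 1.1.** *Let $d\ge1$ and $\alpha\in(0,2)$, and assume* (H). *Then $X$ is almost surely non-explosive, and the following hold.*

**(a)** *Almost surely, $\mathrm{IP}(z_n)$ holds for every constant sequence $z_n\equiv x\in\mathbb L$.*

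**(b)** *Under $(\mathrm M_1)$, for each deterministic admissible sequence, $\mathrm{IP}(z_n)$ holds almost surely.*

**(c)** *Under $(\mathrm M_d)$, almost surely $\mathrm{IP}(z_n)$ holds for all admissible sequences simultaneously.*

**(d)** *Let the weights be i.i.d. copies of $W$. If $(\mathrm M_1)$ fails, then $\mathrm{IP}(z_n)$ almost surely fails for $z_n=(n,0,\dots,0)$. If $(\mathrm M_d)$ fails, then almost surely $\mathrm{IP}(z_n)$ fails for some admissible sequence.*

Since $2d/(d+\alpha)<2$, part (c) contains [CKW1, Theorem 1.1]. The theorem removes the restriction on the dimension and answers the three questions above. The probability $\mathbb P(w_e=0)$ may be arbitrarily close to one, no negative moment is needed, and the positive moments are optimal.

For example, when $d=2$ and $\alpha=1/2$, [CKW1] needs positive moments of order above $6$ and negative moments of order above $4$. Parts (a), (b) and (c) need only positive moments of orders $1$, $6/5$ and $8/5$.

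The main work is the following exit estimate. Here $B(x,r)=\{y\in\mathbb L:|y-x|<r\}$ and $\tau_B$ is the exit time from $B$. Limits and sums in $N$ are taken along powers of two.

**Proposition 1.2.** *Let $m\in\{0,1,d\}$. Assume* (H), *and $(\mathrm M_m)$ if $m\ge1$. Fix $R\geq 1$, and let $S_N\subset B(0,RN)$ be deterministic sets with $|S_N|=O(N^m)$. Then almost surely*
$$\lim_{t\downarrow0}\limsup_{N\to\infty}\max_{x\in S_N}P_x(\tau_{B(x,2N)}\le tN^\alpha)=0 .$$

We bound exit probabilities by sums of electrical currents. The current through an edge is at most the probability of visiting that edge, however large its conductance. This is what allows us to work with a first moment. Sections 2–4 develop the tools, and Sections 5 and 6 prove Proposition 1.2 for $d>\alpha$ and $d\le\alpha$. Section 7 deduces (a)–(c), without any Hölder regularity theory. Section 8 proves (d).

**Conventions.** Positive constants $C,c$ may depend on $d$, $\alpha$, the law of $W$ and auxiliary parameters such as $q,K,R,\varepsilon,\eta$. They never depend on $x$ or $N$. Dependence on the time parameter $t$ is always displayed, as in $C_t$.

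A statement holds *with overwhelming probability* (w.o.p.) if, for every $K$, its constants can be chosen so that it fails with probability at most $N^{-K}$ for all large $N$, uniformly in $x$. By Borel–Cantelli, it then holds almost surely for all large $N$ and all $x\in B(0,RN)$.

We often use
$$\sum_{e\ni y,\ |e|>r}\bar c_e\le Cr^{-\alpha},\qquad\sum_{e\ni y,\ |e|\le r}\bar c_e|e|^2\le Cr^{2-\alpha}.$$

## 2. Currents

Put $\pi(y)=\sum_{e\ni y}c_e$, which is almost surely finite. Orient each edge $e=\{y,z\}$ arbitrarily, and write
$$\nabla_ef=f(y)-f(z),\qquad \mathcal E(f,g)=\sum_ec_e\nabla_ef\,\nabla_eg,\qquad\mathcal E_T(f,g)=\mathcal E(f,g)+T^{-1}\sum_yf(y)g(y).$$

Fix $x\in\mathbb L$ and reals $N\ge2$, $T\ge1$, and let $B=B(x,N)$. The *killed walk* is $X$ killed on leaving $B$ or at an independent exponential time of mean $T$. With $p^B$ the Dirichlet heat kernel, its Green function is
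$$G(y,z)=\int_0^\infty \exp(-s/T)\,p_s^B(y,z)\,ds.$$
It is symmetric and vanishes off $B\times B$. We use the following notation.

- $G(y)=G(x,y)$. A set in an argument denotes the maximum over that set, so $G(e)=\max_{y\in e}G(y)$. Also $G_{\max}=G(B,B)$.
- $H(A)$ is the probability that the killed walk from $x$ visits $A\cap B$.
- $h=h(x,N,T)=E_x\exp(-\tau_B/T)$. Thus $P_x(\tau_B\le T)\le3h$.
- $J_e=c_e|\nabla_eG|$ is the current through $e$.
- $\gamma_e=\min(1,|e|/N)$. Thus $\sum_{e\ni y}\bar c_e\gamma_e^2\le CN^{-\alpha}$.

Sums over edges that involve these quantities run over the edges meeting $B$, unless stated otherwise. For $f$ supported in $B$ and $y\in B$, we have the standard relations
$$\mathcal E_T(G,f)=f(x),\quad\sum_zG(z)=T(1-h),\quad G(y)=H(y)G(y,y),\quad\frac1{1+\pi(y)}\le G(y,y)\le T.\tag{2.1}$$

The test function in the next lemma is of the kind used for elliptic equations with measure data [BG]. It plays the role of Nash's entropy [N].

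**Lemma 2.1.** *We have $h\le\sum_eJ_e\gamma_e$. For any set $S$ of edges and any nondecreasing $\Psi:[0,\infty)\to(0,\infty)$,*
$$\Big(\sum_{e\in S}J_e\gamma_e\Big)^2\le\int_0^{G(x)}\frac{du}{\Psi(u)}\cdot\sum_{e\in S}c_e\gamma_e^2\,\Psi(G(e)).$$

*Proof.* Taking $f=(1-|\cdot-x|/N)_+$ in (2.1) gives $1\le\sum_eJ_e\gamma_e+(1-h)$.

Next take $f=\varphi\circ G$, where $\varphi(s)=\int_0^sdu/\Psi(u)$. This gives $\sum_ec_e(\nabla_eG)^2/\Psi(G(e))\le\varphi(G(x))$. Now apply Cauchy–Schwarz. ∎

A superscript $e$ refers to the environment in which $c_e$ is set to zero. Note that $H(e)$ does not depend on $w_e$.

**Lemma 2.2.** *For every edge $e$ and site $u$,*
$$G(e)\le G^e(e)\le(1+2Tc_e)G(e),\tag{2.2}$$
$$|h-h^e|\le J_e\le\min\{H(e),\,c_eG(e)\},\tag{2.3}$$
$$|G(u)-G^e(u)|\le G^e(e)\min\{1,\,c_eG^e(u,e)\}.\tag{2.4}$$

*Proof.* Let $e=\{y,z\}$, $v=G^e(\cdot,y)-G^e(\cdot,z)$ and $r=v(y)-v(z)$. A Green function is maximal at its pole, so $v(y)\ge0\ge v(z)$. Also $r\le2T$. The strong Markov property at the first visit to $e$ gives $|v|\le r$ and $|v(x)|\le rH(e)$.

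Restoring $e$ is a rank-one perturbation of the $B\times B$ matrix of $\mathcal E^e_T$. Therefore
$$G(u)=G^e(u)-\frac{c_e}{1+c_er}\,v(x)v(u).$$
This gives (2.4). It also gives $G(y)=(1-\theta)G^e(y)+\theta G^e(z)$ with $0\le\theta\le c_er/(1+c_er)$, and the same with $y,z$ exchanged. Hence (2.2) holds. Moreover $\nabla_eG=v(x)/(1+c_er)$, so $J_e\le H(e)$. The bound $J_e\le c_eG(e)$ is immediate.

Finally, regard $h$ as a function of the starting point, with $B$ fixed. It equals $1$ off $B$, and $\mathcal E_T(h,f)=0$ for $f$ supported in $B$. The same holds for $h^e$ and $\mathcal E^e_T$. So
$$h(x)-h^e(x)=\mathcal E_T(h-h^e,G)=-c_e\nabla_eh^e\,\nabla_eG,$$
and $|\nabla_eh^e|\le1$. ∎

Since $\mathbb P(c_e\le2\bar c_e)\ge1/2$, (2.2) implies the following decoupling inequality. If $T\bar c_e\le1$ and $\Phi\ge0$ is nondecreasing, then
$$\Phi(G^e(e))\le2\,\mathbb E\big[\Phi(5G(e))\,\big|\,(w_{e'})_{e'\ne e}\big].\tag{2.5}$$

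**Lemma 2.3.** *For $q\ge1$, we have $\mathbb E\sum_yH(y)^q\le C\,\mathbb E\sum_yG(y)^q$. Also $\mathbb Eh\le CT^2N^{-\alpha/2}$. In particular, $X$ is almost surely non-explosive.*

*Proof.* Separate the cases $\pi(y)\le M$ and $\pi(y)>M$. By (2.1),
$$H(y)^q\le(1+M)^qG(y)^q+M^{-1}\sum_{e\ni y}c_eH(e)^q.$$
Now $H(e)$ is independent of $c_e$, and $H(\{y,z\})\le H(y)+H(z)$. So the last term, summed over $y\in B$, has mean at most $CM^{-1}\mathbb E\sum_yH(y)^q$. For large $M$ it can be absorbed into the left side.

Next, $J_e\le Tc_eH(e)$ and $\gamma_e\le(|e|/N)^{\alpha/2}$. Lemma 2.1 and the case $q=1$ give
$$\mathbb Eh\le CTN^{-\alpha/2}\,\mathbb E\sum_yH(y)\le CT^2N^{-\alpha/2}.$$
Letting $N\to\infty$ excludes explosion before time $T$. ∎

## 3. Heat kernel and Green function bounds

The next lemma combines Nash's argument [N] with a Poincaré inequality obtained from two-step paths, as in [CCKW2, Proposition 2.2].

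**Lemma 3.1.** *Let $\ell\ge1$. Outside an event of probability at most $CN^d\exp(-c\ell^d)$,*
$$p_s^B(y,z)\le Cs^{-d/\alpha}(1+\ell^{d+\alpha}/s)\qquad\text{for all }s>0,\ y,z\in B.$$
*The constants do not depend on $\ell$.*

*Proof.* For every $M$ we have $1\le\frac12+M\,\mathbb P(w_e\ge\frac12)+\mathbb E(W-M)_+$. Hence $p_0:=\inf_e\mathbb P(w_e\ge\frac12)>0$.

For $r$ a power of two, tile $\mathbb L$ by dyadic cubes of side $r$. Call such a cube $Q$ *good* if, for all distinct $y,z\in Q$, at least $p_0^2r^d/4$ sites $v\in Q$ satisfy $w_{yv},w_{zv}\ge\frac12$. By Hoeffding's inequality and a union bound, $Q$ is bad with probability at most $C\exp(-cr^d)$. So we may assume that all dyadic cubes of side at least $\ell$ that meet $B$ are good.

In a good cube, average the inequality $(f(y)-f(z))^2\le2(f(y)-f(v))^2+2(f(z)-f(v))^2$ over these $v$. With $f_Q$ the mean of $f$ on $Q$, this gives
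$$\sum_{y\in Q}(f(y)-f_Q)^2\le Cr^{-d}\sum_{e\subset Q,\ w_e\ge1/2}(\nabla_ef)^2\le C_1r^\alpha\sum_{e\subset Q}c_e(\nabla_ef)^2.$$
Summing over cubes, for $f$ supported in $B$ and dyadic $r\ge\ell$ we get
$$\|f\|_2^2\le C_1r^\alpha\mathcal E(f,f)+r^{-d}\|f\|_1^2.$$

Let $\psi(s)=\|p^B_s(y,\cdot)\|_2^2\le1$. Then $\psi'\le-2(\psi-r^{-d})/(C_1r^\alpha)$, so
$$\psi(2s)\le\exp\big(-2s/(C_1r^\alpha)\big)\psi(s)+r^{-d}.$$
Choose $A$ with $\exp(-2A/C_1)\le2^{-1-d/\alpha}$, and put $s_1=A(2\ell)^\alpha$. For $s\ge s_1$, use the largest dyadic $r$ with $Ar^\alpha\le s$. Then $\Phi(s)=s^{d/\alpha}\psi(s)$ satisfies $\Phi(2s)\le\Phi(s)/2+C$.

Since $\Phi\le(2s_1)^{d/\alpha}$ on $(0,2s_1]$, iteration gives $\Phi(s)\le C(1+\ell^{d+\alpha}/s)$ for all $s>0$. The semigroup property and Cauchy–Schwarz finish the proof. ∎

Take $\ell^d$ to be a large multiple of $\log N$, and integrate this bound together with $p^B_s\le1$. For $T\le N^\alpha$ we obtain, w.o.p.,
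$$G_{\max}\le C\log N\quad(d\ge\alpha),\qquad G_{\max}\le C(\log N)^\alpha+CT^{1-1/\alpha}\quad(d=1<\alpha).\tag{3.1}$$

Define
$$q_0=1+\frac\alpha{2d}\in(1,2),\qquad s_0=TN^{-d},\qquad\Psi_0(u)=s_0(1+u/s_0)^{q_0}.$$
Then $\int_0^\infty du/\Psi_0(u)=2d/\alpha$. If $T=tN^\alpha$ with $t\in(0,1)$ fixed, then w.o.p.
$$\sum_{y\in B}\Psi_0(G(y))\le Ct^{1/2}N^\alpha.\tag{3.2}$$
Indeed, interpolation between $\ell^1$ and $\ell^\infty$ gives $\|p^B_s(x,\cdot)\|_{q_0}\le Cs^{-1/(2q_0)}$ for $s\ge\ell^{d+\alpha}$. Hence $\|G(\cdot)\|_{q_0}\le\ell^{d+\alpha}+CT^{1-1/(2q_0)}$. For large $N$, the sum in (3.2) is therefore at most
$$C\big(T+s_0^{1-q_0}T^{q_0-1/2}\big)=C\big(T+T^{1/2}N^{\alpha/2}\big).$$

We also need moment bounds with no logarithmic loss.

**Lemma 3.2.** *For $q\ge1$ and $u\in B$,*
$$\Big(\mathbb E\sum_yG(u,y)^q\Big)^{1/q}\le C\int_0^\infty\exp(-s/T)\,(1+s)^{-(1-1/q)d/\alpha}\,ds.$$

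*Proof.* Let $p_s$ be the heat kernel of $X$, let $s\ge2$, and put $B'=B(u,s^K)$. Then
$$\|p_s(u,\cdot)\|_q\le\|p^{B'}_s(u,\cdot)\|_q+P_u(\tau_{B'}\le s).$$
Both terms are at most one. By Lemma 3.1 with $\ell=s^{1/(d+\alpha)}$, the first has $q$-th moment at most $Cs^{-(q-1)d/\alpha}$. By Lemma 2.3, the second has $q$-th moment at most $Cs^{2-K\alpha/2}$. Take $K$ large and apply Minkowski's inequality. ∎

## 4. Exploring the environment

The next lemma says that only boundedly many edges of a rare type are likely to be visited. We run several independent walks in one environment, a device also used in [CS].

**Lemma 4.1.** *Fix $\eta>0$. Let $L\ge1$ be an integer. Let $a_e\in[0,1]$ be a function of $w_e$, with $\sum_{e\ni y}\mathbb Ea_e\le\sigma$ for all $y$. These data may depend on $N$. If $LT\sigma\le N^{-\eta}$, then w.o.p.*
$$\sum_ea_e\min\{1,LH(e)\}\le C.$$

*Proof.* Run $L$ conditionally independent killed walks from $x$, one after another. Let $\mathcal R\subset B$ be the set of visited sites. When a site is first visited, reveal all weights at that site that have not yet been revealed.

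Until the next new site is reached, the motion uses only revealed weights. So, given the history, the unrevealed weights are independent and have their original laws. For $\theta>0$ we have $\mathbb E\exp(\theta a_e)\le\exp(\exp(\theta)\,\mathbb Ea_e)$. Conditioning successively at the at most $|B|$ discoveries gives
$$\mathbb E\,E\exp\Big(\theta\sum_{e\cap\mathcal R\ne\emptyset}a_e-\sigma\exp(\theta)|\mathcal R|\Big)\le1,$$
where $E$ is the quenched expectation.

Put $H_L=1-(1-H)^L$ and $\rho=E|\mathcal R|=\sum_yH_L(y)$. Apply Jensen's inequality to $E$, and then Markov's inequality. With probability at least $1-N^{-K}$,
$$\theta\sum_ea_eH_L(e)\le K\log N+\sigma\exp(\theta)\rho.\tag{4.1}$$
So far we have not used $LT\sigma\le N^{-\eta}$.

First apply (4.1) with $\theta=1$ to $a'_e=\min(1,c_e/M)$, for which one can take $\sigma=C/M$. If $\pi(y)>M$, then $\sum_{e\ni y}a'_e\ge1$. If $\pi(y)\le M$, then $H_L(y)\le L(1+M)G(y)$. For a large constant $M$ it follows that
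$$\rho\le L(1+M)T+2\sum_ea'_eH_L(e)\le L(1+M)T+2K\log N+\rho/2.$$
Thus $\rho\le CLT\log N$ w.o.p.

Now apply (4.1) to $a_e$ with $\theta=\eta\log N$. The right side is at most $C\log N$, and $H_L\ge\frac12\min(1,LH)$. ∎

**Lemma 4.2 (short edges).** *Let $d\ge\alpha$ and $T\le N^\alpha$, and fix $\varepsilon\in(0,1)$. Then w.o.p.*
$$\sum_{|e|\le N^{1-\varepsilon}}J_e\gamma_e\le CN^{-c}.$$

*Proof.* Let $\beta=N^{-\varepsilon(2-\alpha)/2}$. Put $a_e=\min(1,c_e\gamma_e^2/\beta)$ if $|e|\le N^{1-\varepsilon}$, and $a_e=0$ otherwise. We can take $\sigma=C\beta N^{-\alpha}$. Lemma 4.1 with $L=1$ gives $\sum_ea_eH(e)\le C$ w.o.p.

By (2.3), the edges with $a_e=1$ contribute at most $CN^{-\varepsilon}$.

For the other short edges, use Lemma 2.1 with $\Psi(u)=u+N^{-2d}$. There are at most $CN^{2d}$ of them, and $G(e)\le H(e)G_{\max}$. By (3.1), the square of their contribution is at most
$$C\log N\cdot\beta\sum_ea_e\big(H(e)G_{\max}+N^{-2d}\big)\le C\beta\log^2N.\qquad∎$$

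## 5. Proof of Proposition 1.2 when $d>\alpha$

Put $\nu=\min(d/\alpha-1,1/2)$ and $\kappa=\alpha\nu/2$. Fix $q>\max(2,d/(d-\alpha))$. Lemmas 2.3 and 3.2 give
$$\mathbb E\sum_y\big(G(y)^2+H(y)^2\big)\le CT^{1-\nu},\qquad\mathbb E\sum_y\big(G(y)^q+H(y)^q\big)\le C.\tag{5.1}$$

We first show that the exit estimate fails at only a polynomially small fraction of sites.

**Lemma 5.1.** *There is $C_*$ such that, for every $t\in(0,1)$, all large $N$ and all $x$,*
$$\mathbb P\big(h(x,N,tN^\alpha)>C_*t^{1/4}\big)\le C_tN^{-\kappa}.$$

*Proof.* Call $e$ *long* if $|e|>N^{1-\nu/2}$. Long edges satisfy $T\bar c_e\le1$. Let $\mathbb E'$ and $\mathbb P'$ denote conditioning on the weights of all edges that are not long.

*The conditional mean.* Let $\mathcal B$ be the event that (3.2) fails or that the bound of Lemma 4.2, with $\varepsilon=\nu/2$, fails. Choose the constants so that $\mathbb P(\mathcal B)\le N^{-6d}$. By Lemma 2.1,
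$$h\le\mathbf 1_{\mathcal B}+CN^{-c}+C\Big(\sum_{e\text{ long}}c_e\gamma_e^2\Psi_0(G(e))\Big)^{1/2}.$$
Bound $G(e)$ by $G^e(e)$, integrate out $c_e$, and use (2.5). This gives
$$\mathbb E'\sum_{e\text{ long}}c_e\gamma_e^2\Psi_0(G(e))\le CN^{-\alpha}\,\mathbb E'\sum_{y\in B}\Psi_0(G(y))\le Ct^{1/2}+CN^{2d}\,\mathbb P'(\mathcal B),$$
where on $\mathcal B$ we used $G\le T$. Outside an event of probability $N^{-3d}$ we have $\mathbb P'(\mathcal B)\le N^{-3d}$. Then $\mathbb E'h\le Ct^{1/4}$ for large $N$.

*The conditional variance.* The Efron–Stein inequality bounds the variance of a function of independent variables by $\sum_e\mathbb E(h-h_e)^2$, where $h_e$ is any function that does not depend on the $e$-th variable [BLM, Chapter 3]. Apply it conditionally, with $h_e=h^e$. By (2.2) and (2.3),
$$(h-h^e)^2\le J_e^2\le c_eH(e)G^e(e).$$
Independence, (2.5) and (5.1) now give
$$\mathbb E(h-\mathbb E'h)^2\le C\sum_{e\text{ long}}\bar c_e\,\mathbb E\big[H(e)^2+G(e)^2\big]\le CN^{-\alpha(1-\nu/2)}T^{1-\nu}\le CN^{-\kappa}.$$
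Chebyshev's inequality finishes the proof. ∎

At slightly shorter times, an exit can be likely only if a single macroscopic edge carries a large current. Define
$$\Sigma(r)=\sum_{z\in\mathbb Z^d,\ |z|>r}\mathbb E\big[\min(1,W|z|^{-d-\alpha})^q\big].$$

**Lemma 5.2.** *Fix $\eta\in(0,\alpha)$, $\delta>0$ and $K$. There are $\delta'>0$ and $C$ such that, for all large $N$ and all $x$,*
$$\mathbb P\big(h(x,N,N^{\alpha-\eta})>\delta\big)\le N^{-K}+C\,\Sigma(\delta'N).$$

*Proof.* Now call $e$ long if $|e|>N^{1-\eta/(4\alpha)}$. Let $L=\lceil N^{\eta/4}\rceil$. Put $a_e=\min(1,Lc_e)$ for long edges, and $a_e=0$ otherwise. We can take $\sigma=CLN^{-\alpha+\eta/4}$. Then $LT\sigma\le CN^{-\eta/4}$, so Lemma 4.1 applies.

By (2.3), $J_e\le H(e)\min(1,c_eG_{\max})$. Put $L'=L/\log^2N$. By (3.1), w.o.p. $1\le L'\le L$ and $L'G_{\max}\le L$. For $u,v\in[0,1]$ we have $\min(1,L'uv)\le\min(1,L'u)\min(1,L'v)$. Hence, w.o.p.,
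$$\sum_{e\text{ long}}\min(1,L'J_e)\le\sum_ea_e\min(1,LH(e))\le C.$$
Each edge satisfies $J_e\gamma_e\le\max(1/L',J_e\gamma_e)\min(1,L'J_e)$. Together with Lemmas 2.1 and 4.2, this gives, w.o.p.,
$$h\le CN^{-c}+C\sup_eJ_e\gamma_e.$$
So, outside an event of probability $N^{-K}$, the inequality $h>\delta$ forces some edge to have $J_e>\delta'$ and $|e|>\delta'N$.

By (2.2) and (2.3),
$$J_e^q\le\min(1,c_e)^q\big(H(e)^q+G^e(e)^q\big),$$
and the two factors are independent. For large $N$, (2.5) and (5.1) give $\sum_{|e|>\delta'N}\mathbb EJ_e^q\le C\Sigma(\delta'N)$. Apply Markov's inequality. ∎

*Proof of Proposition 1.2 for $d>\alpha$.* For $0<a\le d$, since $q>2$,
$$\sum_NN^a\,\Sigma(\delta'N)\le C\,\mathbb E\sum_{z\ne0}|z|^a\min(1,W|z|^{-d-\alpha})^q\le C\,\mathbb EW^{(d+a)/(d+\alpha)}.$$
Use $a=m$ if $m\ge1$, and $a=\alpha$ if $m=0$. In both cases the right side is finite.

Put $\eta=\kappa\alpha/(4d)$ and $T_0=N^{\alpha-\eta}$. Lemma 5.2 with $K=d+1$, a union bound and Borel–Cantelli give
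$$\max_{x\in S_N}h(x,N,T_0)\to0\quad\text{almost surely.}$$

Fix a rational $t\in(0,1)$. Let $D_N$ be the set of $y\in B(0,(R+1)N)$ with $h(y,N,tN^\alpha)>C_*t^{1/4}$. By Lemma 5.1, Markov's inequality and Borel–Cantelli, almost surely $|D_N|\le N^{d-\kappa/2}$ for large $N$. By Lemma 3.1, almost surely $p_{T_0}^{B(x,N)}\le CN^{-d+\kappa/4}$ for large $N$ and all $x\in S_N$.

The Markov property at time $T_0$ now gives
$$P_x(\tau_{B(x,2N)}\le tN^\alpha)\le3h(x,N,T_0)+CN^{-\kappa/4}+3C_*t^{1/4}.$$
The three terms account for leaving $B(x,N)$ by time $T_0$, being in $D_N$ at that time, and moving a distance $N$ afterwards. Let $N\to\infty$ and then $t\downarrow0$. ∎

## 6. Proof of Proposition 1.2 when $d=1\le\alpha$

We need a weighted strong law, in the spirit of [JOP]. It holds for all $d$ and $\alpha$, and is used again in Section 7. Put $b_{N,e}=N^{\alpha-d}\bar c_e\gamma_e^2$ if $e$ meets $B(0,RN)$, and $b_{N,e}=0$ otherwise.

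**Lemma 6.1.** *Let $\xi_e\ge0$ be independent and stochastically dominated by an integrable variable $\Xi$. Almost surely, $b_{N,e}\xi_e<1$ for all large $N$ and all $e$, and*
$$\limsup_N\sum_eb_{N,e}\xi_e\le C\,\mathbb E\,\Xi.$$

*Proof.* We have $\sum_eb_{N,e}\le C$. Let $N=2^k$ and $\beta=\min(\alpha,2-\alpha)$. At most $C2^{(k+j)d}$ edges with $2^j\le|e|<2^{j+1}$ have $b_{N,e}\ne0$. For these edges,
$$b_{N,e}\le C\,2^{-\beta|k-j|}\,2^{-(k+j)d}.$$
For $u\ge0$ we have $\sum_{l\ge0}2^{ld}\min(1,u2^{-ld})^2\le Cu$. Summing first over $k+j$ and then over $k-j$ gives $\sum_{N,e}\min(1,ub_{N,e})^2\le Cu$.

So $\zeta_{N,e}=\min(1,b_{N,e}\xi_e)$ satisfies $\sum_{N,e}\mathbb E\zeta_{N,e}^2<\infty$. Almost surely, only finitely many $\zeta_{N,e}$ equal one. Also $\sum_e(\zeta_{N,e}-\mathbb E\zeta_{N,e})\to0$ almost surely, since the variances are summable in $N$. ∎

In the rest of this section $d=1$ and $T=tN^\alpha$, with $t\in(0,1)$ rational. It suffices to bound $\limsup_N\max_{x\in S_N}h$ almost surely by a quantity that tends to zero with $t$.

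### 6.1. The case $\alpha>1$

Use Lemma 2.1 with $\Psi=1$, together with (3.1) and Lemma 6.1. Almost surely, for large $N$ and all $x\in B(0,RN)$,
$$h^2\le G_{\max}\,N^{1-\alpha}\sum_eb_{N,e}w_e\le Ct^{1-1/\alpha}.$$

### 6.2. The case $\alpha=1$, $m=1$

Here $\mathbb E[W\log^+W]<\infty$ and $\bar c_e\gamma_e^2\le N^{-2}$.

For fixed $y$, consider the variables $N^{3/2}c_e\gamma_e^2\mathbf 1_{\{w_e\le\sqrt N\}}$ with $e\ni y$. They are independent, lie in $[0,1]$, and have total mean at most $C\sqrt N$. By Chernoff's bound, w.o.p. their sum is at most $C\sqrt N$ for every $y\in B$. Lemma 2.1 with $\Psi_0$, and (3.2), then give w.o.p.
$$\sum_{w_e\le\sqrt N}J_e\gamma_e\le Ct^{1/4}.$$

For the other edges use $\Psi=1$ and (3.1). For any $M\in\mathbb N$ and large $N$,
$$\Big(\sum_{w_e>\sqrt N}J_e\gamma_e\Big)^2\le C\log N\sum_{w_e>\sqrt N}b_{N,e}w_e\le C\sum_{w_e>M}b_{N,e}\,w_e\log w_e.$$
By Lemma 6.1, the limit superior is at most $C\,\mathbb E[W\log W;W>M]$, which tends to zero as $M\to\infty$. Thus $\limsup_N\max_{x\in B(0,RN)}h\le Ct^{1/4}$ almost surely.

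### 6.3. The case $\alpha=1$, $m=0$

Now only $\mathbb EW<\infty$ is assumed. Since $|S_N|$ is bounded, it suffices to treat one deterministic point $x=x_N$ for each $N$.

Lemma 4.2 handles the edges with $|e|\le N^{3/4}$. All sums below are over the remaining edges that meet $B$. These satisfy $T\bar c_e\le N^{-1/2}$. Put
$$\xi_e=\min(1,c_e\gamma_e^2),\qquad\bar\xi_e=\mathbb E\xi_e,\qquad\tilde\xi_e=\xi_e-\bar\xi_e,\qquad V_e=\Psi_0(G^e(e)).$$
By Lemmas 2.1 and 6.1 and (2.2), almost surely for large $N$,
$$\Big(\sum_eJ_e\gamma_e\Big)^2\le C\sum_e\bar\xi_eV_e+CU_N,\qquad U_N=\sum_e\tilde\xi_eV_e.\tag{6.1}$$
Lemma 3.2 gives, for every $q\ge1$ and $u\in B$,
$$\mathbb E\sum_yG(u,y)^q\le CN.\tag{6.2}$$

*The first term in (6.1).* We have $\sum_{e\ni y}\bar\xi_e\le C/N$. By (2.2) and (3.2), the edges with $Tc_e\le1$ contribute at most $Ct^{1/2}$ w.o.p. By independence, (2.5) and (6.2), the contribution of the other edges has mean at most
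$$N^{-1/2}\sum_e\bar\xi_e\,\mathbb EV_e\le C_tN^{-1/2}.$$
So that contribution tends to zero almost surely.

*The second term.* It remains to prove $\sum_N\mathbb EU_N^2<\infty$. For fixed $N$, the $V_e$ are uniformly bounded and $\sum_e\xi_e\in L^2(\mathbb P)$, so we may expand the square. Put
$$\mu_e=\mathbb E\big[\min(1,WN^{-2})\min(1,W|e|^{-2})\big],\qquad\mu(N)=\mathbb E\big[N\min(1,WN^{-2})\sqrt W\big].$$
For $u\ge0$, both $\sum_{z\ne0}\min(1,u/z^2)$ and $\sum_NN\min(1,u/N^2)$ are at most $C\sqrt u$. Hence
$$\sum_{e\ni y}\mu_e\le C\mu(N)/N,\qquad\sum_N\mu(N)\le C\,\mathbb EW<\infty.\tag{6.3}$$
Also $\mathbb E\tilde\xi_e^2\le\mu_e$. Since increasing functions of $w_e$ are positively correlated, $\mathbb E[|\tilde\xi_e|\min(1,c_e)]\le2\mu_e$.

By (2.5), (6.2) and (6.3), the diagonal terms of $\mathbb EU_N^2$ sum to at most
$$\sum_e\mu_e\,\mathbb EV_e^2\le C_t\,\mu(N).$$

For $e\ne e'$, let $G^*$ be the Green function with both edges deleted. Put
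$$V_e^*=\Psi_0(G^*(e)),\qquad V_{e'}^*=\Psi_0(G^*(e')),\qquad Z=1+G^*(e)+G^*(e')+G^*(e,e').$$
If a bounded variable does not depend on $w_e$, or does not depend on $w_{e'}$, then its product with $\tilde\xi_e\tilde\xi_{e'}$ has mean zero. Therefore
$$\mathbb E[\tilde\xi_e\tilde\xi_{e'}V_eV_{e'}]=\mathbb E\big[\tilde\xi_e\tilde\xi_{e'}(V_e-V_e^*)(V_{e'}-V_{e'}^*)\big].$$

Apply (2.4) to the edge $e'$, in the environment without $e$. It gives $|G^e(e)-G^*(e)|\le Z\min(1,c_{e'}Z)$. Since $\Psi_0'\le C_tZ$ on $[0,2Z]$, we get $|V_e-V_e^*|\le C_tZ^3\min(1,c_{e'})$. The same holds with $e,e'$ exchanged. As $Z$, $w_e$ and $w_{e'}$ are independent,
$$\big|\mathbb E[\tilde\xi_e\tilde\xi_{e'}V_eV_{e'}]\big|\le C_t\,\mu_e\mu_{e'}\,\mathbb EZ^6.$$

The event $\{w_e\le2,\ w_{e'}\le2\}$ has probability at least $1/4$ and is independent of $Z$. On this event the resolvent identity gives, entrywise,
$$|G-G^*|\le(c_e+c_{e'})\,T\,G_{\max}\le4N^{-1/2}G_{\max}.$$
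By (6.2), $\mathbb EG_{\max}^6\le CN^2$. It follows that
$$\mathbb EZ^6\le C\,\mathbb E\big[1+G(e)^6+G(e')^6+G(e,e')^6\big].$$
By (6.2) and (6.3), the off-diagonal terms therefore sum to at most
$$C_t\frac{\mu(N)^2}{N^2}\sum_{y,y'\in B}\mathbb E\big[1+G(y)^6+G(y')^6+G(y,y')^6\big]\le C_t\,\mu(N)^2.$$

Hence $\sum_N\mathbb EU_N^2<\infty$, and $U_N\to0$ almost surely. So $\limsup_Nh\le Ct^{1/4}$ almost surely. This completes the proof of Proposition 1.2. ∎

## 7. Proof of Theorem 1.1(a)–(c)

Give each point of $n^{-1}\mathbb L$ mass $n^{-d}$. Extend functions on $n^{-1}\mathbb L$ to $F$ as constants on the cells $y+[0,1/n)^d$. The Dirichlet form of $X^n$ is the closure, from finitely supported functions, of
$$\mathcal E^n(v)=n^{\alpha-d}\sum_{e=\{y,z\}}c_e\big(v(y/n)-v(z/n)\big)^2.$$
Write $\mathcal E_1^n(v)=\mathcal E^n(v)+\|v\|_2^2$ and $\mathcal D_1(v)=\mathcal D(v)+\|v\|_2^2$.

The next lemma is a form of Mosco convergence; compare [CKK, FH]. We include a proof under (H).

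**Lemma 7.1.** *Almost surely, both of the following hold.*

1. *$\limsup_n\mathcal E^n(g)\le\mathcal D(g)$ for every compactly supported Lipschitz function $g$ on $F$.*
2. *$\liminf_n\mathcal E^n(v_n)\ge\mathcal D(v)$ whenever the $v_n$ are uniformly bounded and converge weakly to $v$ in $L^2(F)$. The same holds along subsequences.*

*Proof.* For $M,R\in\mathbb N$, define $Q_n$ from $\mathcal E^n$ as follows. Replace $w_e$ by $\min(w_e,M)$, and keep only the edges inside $B(0,Rn)$ of length at least $n/R$. Let $\mathcal D^R$ be the part of $\mathcal D$ coming from $|y|,|z|<R$ and $|y-z|\ge1/R$. Put $\varepsilon_M=\mathbb E(W-M)_+$, and take $M$ large enough that $\varepsilon_M<1$.

For $|v|\le1$, $Q_n(v)$ is a sum of $O(n^{2d})$ independent terms of size $O(n^{-2d})$. By Hoeffding's inequality, it differs from its mean by more than $\varepsilon$ with probability at most $2\exp(-c\varepsilon^2n^{2d})$.

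The set of such $v$, restricted to the relevant sites, has an $\varepsilon$-net of size $\exp(O(n^d))$ in the supremum norm. Both $Q_n$ and its mean are Lipschitz in that norm, uniformly in $n$. By Borel–Cantelli,
$$\sup_{|v|\le1}|Q_n(v)-\mathbb EQ_n(v)|\to0\quad\text{almost surely.}$$
We have $1-\varepsilon_M\le\mathbb E\min(w_e,M)\le1$. Comparing the discrete kernel with the continuous one gives, uniformly over lattice functions with $|v|\le1$,
$$(1-\varepsilon_M)\mathcal D^R(v)-o(1)\le Q_n(v)\le\mathcal D^R(v)+o(1).$$

Since $\mathcal E^n\ge Q_n$ and $\mathcal D^R$ is weakly lower semicontinuous on $L^2(F)$, letting $R,M\to\infty$ proves part 2.

For part 1, take $R$ large compared with the support of $g$. The omitted edges, with weights $\min(w_e,M)$, contribute at most $C_gM(R^{\alpha-2}+R^{-\alpha})$. By Lemma 6.1 with $N\in[n,2n)$, the excess weights $(w_e-M)_+$ contribute at most $C_g\varepsilon_M$ in the limit superior. Here $C_g$ does not depend on $R$ or $M$. Let $R\to\infty$ and then $M\to\infty$. ∎

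By Lemma 3.1 and Borel–Cantelli, almost surely, for all $R\in\mathbb N$ and $s>0$,
$$\limsup_n\ n^d\max_{y,z}p^{B(0,Rn)}_{sn^\alpha}(y,z)<\infty.\tag{7.1}$$

**Proposition 7.2.** *Fix a non-explosive environment in which Lemma 7.1 and (7.1) hold. Let $z_n/n\to z$, and suppose that*
$$\lim_{s\downarrow0}\limsup_nP_{z_n}\big(\tau_{B(z_n,\delta n)}\le sn^\alpha\big)=0\qquad\text{for every }\delta>0.\tag{7.2}$$
*Then $\mathrm{IP}(z_n)$ holds.*

*Proof.* We use the following case of [EK, Theorem 4.8.2 and Corollary 4.8.6]. Let $A$ be the Feller generator of $Y$. Suppose that for each $u$ in a core of $A$ there are uniformly bounded functions $u_n,\phi_n$ such that:

- $u_n(X^n_t)-\int_0^t\phi_n(X^n_r)\,dr$ is a martingale;
- $(u_n-u)(X^n_t)$ and $(\phi_n-Au)(X^n_t)$ tend to zero in probability, uniformly on bounded time intervals.

Then convergence of the starting points implies $X^n\Rightarrow Y$.

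For $f\in C_c(F)$, let $u$ and $u_n$ be the $1$-resolvents of $Y$ and $X^n$ applied to $f$. These functions $u$ form a core, and $Au=u-f$. Take $\phi_n=u_n-f$. Since $|u|,|u_n|\le\|f\|_\infty$, it suffices to prove that, for each $t_0$,
$$\sup_{t\le t_0}|u_n-u|(X^n_t)\to0\quad\text{in }P_{z_n}\text{-probability}.\tag{7.3}$$

*Step 1: energy.* The function $u_n$ minimizes $I_n(v)=\mathcal E^n_1(v)-2\langle f,v\rangle$, with the lattice inner product. Similarly $u$ minimizes $I(v)=\mathcal D_1(v)-2\langle f,v\rangle$. The $u_n$ are bounded in $L^2$ and $L^\infty$. Passing to weakly convergent subsequences, Lemma 7.1 gives $\liminf_nI_n(u_n)\ge I(u)$. Hence, for compactly supported Lipschitz $g$,
$$\limsup_n\mathcal E^n_1(g-u_n)=\limsup_n\big(I_n(g)-I_n(u_n)\big)\le I(g)-I(u)=\mathcal D_1(g-u).\tag{7.4}$$
We can make $\mathcal D_1(g-u)+\|g-u\|_\infty$ arbitrarily small. Indeed, even reflection extends $u$ to a function in $C_0(\mathbb R^d)\cap H^{\alpha/2}(\mathbb R^d)$, which we then cut off and mollify.

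*Step 2: times after $s$.* We use the standard capacity bound [FOT, Sections 2.1 and 4.2]. If $v$ is in the domain of $\mathcal E^n$ and $\sigma$ is the hitting time of $\{|v|>\varepsilon\}$ by $X^n$, then
$$\|E_\cdot\exp(-\sigma)\|_2^2\le\mathrm{Cap}\{|v|>\varepsilon\}\le\varepsilon^{-2}\mathcal E_1^n(v).$$
Fix $s,\delta>0$, and let $A_n=\{\tau_{B(z_n,\delta n)}>sn^\alpha\}$. By (7.1), the law of $X^n_s$ restricted to $A_n$ has a density that is bounded in $L^\infty$, and hence in $L^2$, uniformly in $n$. So
$$P_{z_n}\Big(A_n,\ \sup_{s\le t\le t_0}|u_n-g|(X_t^n)>\varepsilon\Big)\le C_s\exp(t_0)\,\varepsilon^{-1}\,\mathcal E_1^n(u_n-g)^{1/2}.$$
By Step 1, it follows that for every $\varepsilon>0$,
$$P_{z_n}\Big(A_n,\ \sup_{s\le t\le t_0}|u_n-u|(X_t^n)>\varepsilon\Big)\to0.\tag{7.5}$$

*Step 3: times before $s$.* Let $\omega_u$ be the modulus of continuity of $u$. By (7.5),
$$\limsup_nE_{z_n}|u_n(X_s^n)-u(z)|\le\omega_u(\delta)+2\|f\|_\infty\limsup_nP_{z_n}(A_n^c)=:\Delta(s,\delta).$$
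For $t\le s$, the martingale property shows that $u_n(X^n_t)$ is within $2s\|f\|_\infty$ of the conditional expectation of $u_n(X^n_s)$ given the path up to time $t$. Doob's inequality gives
$$\limsup_nP_{z_n}\Big(\sup_{t\le s}|u_n(X^n_t)-u(z)|>\varepsilon+2s\|f\|_\infty\Big)\le\Delta(s,\delta)/\varepsilon.$$
On $A_n$ we also have $\sup_{t\le s}|u(X^n_t)-u(z)|\le\omega_u(\delta)+o(1)$. Let $s\downarrow0$, using (7.2), and then $\delta\downarrow0$. Together with (7.5), this proves (7.3). ∎

To finish the proof of (a)–(c), we verify (7.2) for rational $\delta$. Let $N(n)$ be the largest power of two not exceeding $\delta n/2$. With $N=N(n)$, the probability in (7.2) is at most
$$P_{z_n}\big(\tau_{B(z_n,2N)}\le s(4/\delta)^\alpha N^\alpha\big).$$
Apply Proposition 1.2 with the following choices.

- For (a), take $m=0$ and $S_N=\{x\}$, for each $x\in\mathbb L$.
- For (b), take $m=1$ and $S_N=\{z_n:N(n)=N\}$.
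- For (c), take $m=d$ and $S_N=B(0,RN)$, for each $R\in\mathbb N$. ∎

## 8. Proof of Theorem 1.1(d)

Suppose that $(\mathrm M_m)$ fails, where $m\in\{1,d\}$. Since $\mathbb EW<\infty$, either $d>\alpha$ or $d=\alpha=1$. Put $a_N=1$ in the first case and $a_N=1/\log N$ in the second.

For $N=N_k=16^k$ with $k\ge1$, define
$$U_k=\mathbb L\cap\big([N,2N)\times[0,N)^{m-1}\times\{0\}^{d-m}\big),\qquad U'_k=\mathbb L\cap\big([3N,4N)\times[0,N)^{d-1}\big).$$
There are $N^{d+m}$ edges between $U_k$ and $U_k'$, and their lengths lie in $(N,CN]$. The failure of $(\mathrm M_m)$ is equivalent to
$$\sum_kN_k^{d+m}\,\mathbb P\big(W\ge a_{N_k}(CN_k)^{d+\alpha}\big)=\infty.$$
By the second Borel–Cantelli lemma, almost surely there are infinitely many $k$ for which one of these edges has $c_e\ge a_{N_k}$. For each such $k$, let $e_k$ be the first such edge in a fixed order, and let $x_k$ be its endpoint in $U_k$.

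Condition on the set of these indices and on the edges $e_k$. Every other weight either keeps its law or is conditioned to lie below a threshold. So its conditional mean is at most one.

Use the notation of Section 2 with $x=x_k$, $N=N_k$ and $T=N^{\alpha/2}$. Define
$$\phi=\mathbf 1_{\{x\}}\quad(d>\alpha),\qquad\phi(y)=\Big(1-\frac{4\log(1+|y-x|)}{\log N}\Big)_+\quad(d=\alpha=1).$$
Then $\phi$ is supported in $B$, and $\phi(x)=1$. The other endpoint of $e_k$ lies outside $B$. No edge $e_j$ with $j\ne k$ meets the support of $\phi$.

Put $D_k=\mathcal E_T(\phi,\phi)-c_{e_k}\ge0$. Its conditional mean is at most $Ca_N$. This is clear when $d>\alpha$. When $d=\alpha=1$, the conditional mean is at most
$$\frac C{\log^2N}\sum_{1\le i\le N^{1/4}}\ \sum_{j>i}\frac{\log^2(j/i)}{(j-i)^2}+\frac{CN^{1/4}}T\le\frac C{\log N},$$
because the inner sum is at most $C/i$. By Fatou's lemma, $D_k/a_{N_k}$ is almost surely bounded along a subsequence.

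By (2.1) and Cauchy–Schwarz,
$$1=\mathcal E_T(G,\phi)^2\le G(x)\,(c_{e_k}+D_k).$$
The killed walk leaves $B$ through $e_k$ with probability $G(x)c_{e_k}$. So along the subsequence, for some random $h_0>0$,
$$h\ge\frac{c_{e_k}}{c_{e_k}+D_k}\ge h_0.$$
On the other hand, $h\le P_x(\tau_B\le sN^\alpha)+\exp(-sN^{\alpha/2})$ for every $s>0$.

Let $n_k\in[N_k,2N_k)$ be the first coordinate of $x_k$. Along the subsequence,
$$\liminf_kP_{x_k}\Big(\sup_{t\le s}|X^{n_k}_t-X^{n_k}_0|\ge\tfrac12\Big)\ge h_0\qquad\text{for every }s>0.$$
Hence these laws are not tight in the Skorohod topology.

If $m=1$, then $x_k=(n_k,0,\dots,0)$, which proves the first assertion. If $m=d$, pass to a further subsequence along which $x_k/n_k$ converges, and complete it to an admissible sequence. This proves the second assertion. ∎
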